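\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of convergence of the Chern-Ricci flow]
{A short proof of the convergence of the Chern-Ricci flow on minimal surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Sun's theorem that the normalized Chern-Ricci flow on a minimal
surface of general type, with any Hermitian initial metric, has bounded diameter, is volume
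non-collapsed, and converges in the Gromov-Hausdorff sense to the K\"ahler-Einstein orbifold.
No Green function is used. One auxiliary Monge-Amp\`ere equation and one integration by parts
give a uniform Sobolev inequality, from which the geometric statements follow directly. The
proof also shows that the non-collapsing exponent can be any number larger than $4$.
\end{abstract}

\maketitle

\section{Introduction}

On a minimal model of general type, the normalized K\"ahler-Ricci flow converges smoothly away
from a subvariety, and the metrics degenerate along that subvariety. To find the limit as a
metric space, one has to show that no length is hidden in the degenerating region.

The same problem arises for the Chern-Ricci flow of Hermitian metrics, studied in general by
Tosatti and Weinkove \cite{TW15}. Its normalized form on a compact complex manifold $X$ is
\begin{equation}\label{eq:flow}
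\frac{\partial}{\partial t}\omega_t=-\Ric(\omega_t)-\omega_t,
\qquad \omega_t|_{t=0}=\omega_0,
\end{equation}
where $\Ric(\omega)=-\ddbar\log\omega^n$ is the Chern-Ricci form. When $K_X$ is nef and big,
Gill \cite{Gill13} showed that $\omega_t$ converges to a K\"ahler-Einstein metric $\omega_{KE}$,
locally smoothly outside the null locus $E$ of $K_X$. Tosatti and Weinkove proposed the following
global statement.

\begin{conjecture}[{\cite[Conjecture 4.1]{TW22}}]\label{conj}
If $K_X$ is nef and big, then for every Hermitian metric $\omega_0$ the spaces $(X,\omega_t)$
have uniformly bounded diameter, and their Gromov-Hausdorff limit as $t\to\infty$ is the metric
completion of $(X\setminus E,\omega_{KE})$.
\end{conjecture}

For K\"ahler $\omega_0$ this is due to Guo--Song--Weinkove \cite{GSW16} in dimension two, to
Tian--Zhang \cite{TZ16} in dimension at most three, and to Wang \cite{Wang18} in general; see
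also Lee--Tosatti--Zhang \cite{LTZ26}. Sun treated Hermitian metrics that are K\"ahler near $E$
in \cite{Sun26a}, and then all Hermitian metrics on surfaces in \cite{Sun26b}. The latter proof
carries the Green function method of Guo--Phong--Song--Sturm \cite{GPSS24} over to metrics with
torsion. It needs a blow-up argument for the Chern Laplacian, a Kato-type bound for
$\Delta|G|$, Green-weighted estimates of the torsion, an iteration of Poisson equations, and
four successive estimates for the Green function $G$.

We give a proof of \cite[Theorem 1.1]{Sun26b} that needs none of these steps. It also makes the
non-collapsing exponent explicit.

\begin{theorem}\label{thm:main}
Let $\omega_t$ solve \eqref{eq:flow} on a smooth minimal surface $X$ of general type, where
$\omega_0$ is any Hermitian metric. For every $\alpha>4$ there are constants $C,c>0$ such that
\[
\operatorname{diam}(X,\omega_t)\le C,
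\qquad
\operatorname{Vol}_{\omega_t}\big(B_{\omega_t}(x,r)\big)\ge cr^\alpha
\]
for all $t\ge0$, $x\in X$ and $0<r\le1$. As $t\to\infty$, the spaces $(X,\omega_t)$ converge in
the Gromov-Hausdorff topology to the metric completion of $(X\setminus E,\omega_{KE})$, which is
compact.
\end{theorem}

The proof rests on two observations. Let $\tau_t$ be the torsion form, defined by
$\partial\omega_t=\tau_t\wedge\omega_t$. The first observation is that Stokes' theorem and
completing a square give the Hardy-type inequality
\begin{equation}\label{eq:intro-hardy}
\int_X\Big(\Delta_{\omega_t}v-\tfrac12|\tau_t|^2\Big)u^2e^v\,\omega_t^2
\le\int_X|\nabla u|^2e^v\,\omega_t^2
\end{equation}
for all real functions $u$ and $v$. Here the torsion appears only as a term of order zero.

The second observation is that, for large $t$ and any smooth $h$ in the unit ball of
$L^{\alpha/2}$, there is a \emph{uniformly bounded} function $v$ with
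\begin{equation}\label{eq:intro-barrier}
\Delta_{\omega_t}v-\tfrac12|\tau_t|^2\ge c|h|-2 .
\end{equation}
We take $v=\frac12\psi-\varphi_t$, where $\varphi_t$ is the potential of the flow and $\psi$
solves a K\"ahler Monge-Amp\`ere equation with density proportional to $1+h^2$. The factor
$\frac12$ leaves a spare term $\frac12e^{-t}\tr_{\omega_t}\omega_0$ in $\Delta_{\omega_t}v$.
This term dominates $|\tau_t|^2$, which is at most $Ce^{-2t}\tr_{\omega_t}\omega_0$.

Inserting \eqref{eq:intro-barrier} in \eqref{eq:intro-hardy} and taking the supremum over $h$
gives a uniform Sobolev inequality. The rest is elementary metric geometry.

Several ingredients come from earlier work. The pointwise bound for $\tau_t$ is
\cite[Lemma 3.2]{Sun26b}, and we include its short proof. That paper also controls the torsion
through $\Delta_{\omega_t}\varphi_t$, after integration against $|G|$. Auxiliary Monge-Amp\`ere
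equations are used as barriers in \cite{CC21,GPT23,GPSS24}. Inequality \eqref{eq:intro-hardy} is
a Hermitian version of the classical ground state inequality that goes back to Barta
\cite{Bar37}. The principle that bounded weights with large complex Hessian give strong $L^2$
estimates is familiar from Catlin's work \cite{Cat84}, and related energy estimates enter Vu's
diameter bound \cite{Vu24}. For K\"ahler metrics, uniform Sobolev inequalities were obtained from
Green functions in \cite{GPSS23,GT24,ZZ26}; see \cite{WZ23} for a local version. Our contribution
is to combine \eqref{eq:intro-hardy} and \eqref{eq:intro-barrier} by duality, so that the Green
function is not needed and the torsion is absorbed pointwise.

\begin{remark}
Besides the classical structure theory of surfaces, we quote Kobayashi's orbifold metric, Gill's
theorem on convergence outside $E$, and Yau's theorem with Ko\l odziej's estimate. They are
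stated in Section \ref{sec:prelim}. No result of \cite{Sun26a,Sun26b} is assumed. The dimension
is used in these facts about $X$ and in Lemma \ref{lem:torsion}, and we make no claim about
Conjecture \ref{conj} in higher dimensions.
\end{remark}

Section \ref{sec:prelim} contains the quoted results and the bounds for the volume form and the
potential. We prove \eqref{eq:intro-barrier} in Section \ref{sec:laplacian}, and
\eqref{eq:intro-hardy} and the Sobolev inequality in Section \ref{sec:sobolev}. The volume and
diameter estimates follow in Section \ref{sec:volume}, and the convergence in Section
\ref{sec:GH}.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a smooth minimal surface of general type and $\alpha>4$ is fixed. Positive
constants $C,c$ may change from line to line. They depend only on $X$, $\omega_0$, $\alpha$ and
the background data chosen below.

For a Hermitian metric $\omega$, a real function $v$ and $(1,0)$-forms $a,b$, we write
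\[
\Delta_\omega v=\tr_\omega(\ddbar v)=\frac{2\,\ddbar v\wedge\omega}{\omega^2},
\qquad
\langle a,b\rangle=\frac{2\sqrt{-1}\,a\wedge\bar b\wedge\omega}{\omega^2}.
\]
The associated Riemannian metric has $|\nabla v|^2=2|\partial v|^2$ and volume form $\omega^2/2$.
We put $\mu_t=\omega_t^2$ and denote the distance of $\omega_t$ by $d_t$.

The following facts can be found in \cite[Chapters III and VII]{BHPV}. The surface $X$ is
projective, $K_X$ is semiample, and $K_X^2>0$. The null locus $E$ is the union of the
$(-2)$-curves. The map $f:X\to Y$ to the canonical model contracts the connected components of
$E$ to points $p_1,\dots,p_N$, is biholomorphic elsewhere, and satisfies $K_X=f^*K_Y$. Near
$p_i$, the space $Y$ is the quotient of a ball in $\mathbb C^2$, with coordinates $w=(w^1,w^2)$,
by a finite subgroup $\Gamma_i\subset SU(2)$.

We may therefore fix a smooth volume form $\Omega$ and a K\"ahler form $\kappa$ on $X$ with
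\[
\chi:=\ddbar\log\Omega\ge0,\qquad \int_X\chi^2>0,\qquad \kappa\le\omega_0 .
\]

\begin{theorem}[Kobayashi \cite{Kob85}, Gill \cite{Gill13}]\label{thm:limit}
The orbifold $Y$ carries a K\"ahler-Einstein metric $\omega_{KE}$ with
$\Ric(\omega_{KE})=-\omega_{KE}$, which lifts to a smooth K\"ahler metric in each chart $w$.
Viewed on $X\setminus E$, it satisfies
\begin{equation}\label{eq:KEvolume}
C^{-1}\Omega\le\omega_{KE}^2\le C\Omega .
\end{equation}
The flow \eqref{eq:flow} exists for all $t\ge0$, and $\omega_t\to\omega_{KE}$ in
$C^\infty_{\rm loc}(X\setminus E)$.
\end{theorem}

This combination of results is recalled in \cite[Section 4.1]{TW22}. The orbifold metric is
constructed in \cite{Kob85}. The bound \eqref{eq:KEvolume} holds because $dw^1\wedge dw^2$
generates $K_Y$ near $p_i$, and so pulls back to a nowhere vanishing holomorphic $2$-form near
$f^{-1}(p_i)$. The bounded function $\log(\omega_{KE}^2/\Omega)$ is then a $\chi$-plurisubharmonic
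potential, which extends $\omega_{KE}$ to a closed positive current on $X$. By
\cite[Theorems 1.1 and 1.2]{Gill13}, any closed positive current that is a K\"ahler-Einstein
metric with $\Ric=-\omega$ on $X\setminus E$ and satisfies \eqref{eq:KEvolume} is the limit of
the flow.

We also use Yau's theorem \cite{Yau78}, together with the extension of Ko\l odziej's estimate
\cite{Kol98} to degenerating K\"ahler classes \cite{EGZ09,DP10}.

\begin{theorem}\label{thm:MA}
Given $p>1$ and $A>0$, there is a constant $M=M(X,\chi,\kappa,p,A)$ with the following property.
Let $0<\delta\le1$, and let $F>0$ be smooth with $\|F\|_{L^p(\kappa^2)}\le A$ and
$\int_XF\kappa^2=\int_X(\chi+\delta\kappa)^2$. Then there is $\psi\in C^\infty(X)$ with
\[
\chi+\delta\kappa+\ddbar\psi>0,\qquad
(\chi+\delta\kappa+\ddbar\psi)^2=F\kappa^2,\qquad |\psi|\le M .
\]
\end{theorem}

The bound in this form is a special case of \cite[Theorem 1(b)]{GPTW24}, in which the envelope
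vanishes because $\chi\ge0$.

The next lemma is known \cite{Gill13,Sun26a}. We prove it by the scalar curvature argument used
for the K\"ahler-Ricci flow (cf.\ \cite{Zha09}).

\begin{lemma}\label{lem:basic}
For all $t\ge0$ we have $C^{-1}\Omega\le\omega_t^2\le C\Omega$, and
\begin{equation}\label{eq:potential}
\omega_t=e^{-t}\omega_0+(1-e^{-t})\chi+\ddbar\varphi_t
\end{equation}
for a smooth function $\varphi_t$ with $|\varphi_t|\le C$.
\end{lemma}

\begin{proof}
Put $\beta=\Ric(\omega_t)+\omega_t=-\partial_t\omega_t$ and $S=\tr_{\omega_t}\beta$. Then
$\partial_t\log\omega_t^2=-S$, so $\partial_t\beta=\ddbar S-\beta$ and
\[
\partial_tS=|\beta|^2+\Delta_{\omega_t}S-S .
\]
The minimum principle for $e^tS$ gives $S\ge-C_0e^{-t}$ for some $C_0>0$. Hence
\[
\omega_t^2\le e^{C_0}\omega_s^2\qquad\text{whenever }0\le s\le t .
\]
Taking $s=0$ gives the upper bound for the volume form. Letting $t\to\infty$ gives
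$\omega_s^2\ge e^{-C_0}\omega_{KE}^2\ge c\,\Omega$ on $X\setminus E$ by Theorem \ref{thm:limit},
and hence on $X$ by continuity.

Finally, \eqref{eq:flow} says that
$\partial_t(e^t\omega_t)=e^t\big(\chi+\ddbar\log(\omega_t^2/\Omega)\big)$. Integrating in $t$
gives \eqref{eq:potential} with
\[
\varphi_t=\int_0^te^{s-t}\log\frac{\omega_s^2}{\Omega}\,ds ,
\]
which is bounded by what we have just proved.
\end{proof}

\section{Torsion and Laplacian estimates}\label{sec:laplacian}

On a surface, wedging with a Hermitian form $\omega$ maps $(1,0)$-forms isomorphically onto
$(2,1)$-forms. So there is a unique $(1,0)$-form $\tau$ with $\partial\omega=\tau\wedge\omega$.
We write $\tau_t$ for the form belonging to $\omega_t$, and take norms with respect to $\omega_t$.

\begin{lemma}[cf.\ {\cite[Lemma 3.2]{Sun26b}}]\label{lem:torsion}
There is a constant $C_1$ such that $|\tau_t|^2\le C_1e^{-2t}\tr_{\omega_t}\omega_0$ for all
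$t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:potential}, $\tau_t\wedge\omega_t=e^{-t}\partial\omega_0$. At a given point, take an
$\omega_0$-unitary coframe in which $\omega_t$ is diagonal, with eigenvalues
$\lambda_1,\lambda_2$. If $\tau_t$ has components $a_1,a_2$, then the components of
$\tau_t\wedge\omega_t$ have absolute values $|a_1|\lambda_2$ and $|a_2|\lambda_1$. Both are
therefore at most $Ce^{-t}$, and
\[
|\tau_t|^2=\frac{|a_1|^2}{\lambda_1}+\frac{|a_2|^2}{\lambda_2}
\le\frac{Ce^{-2t}}{\lambda_1\lambda_2}\Big(\frac1{\lambda_2}+\frac1{\lambda_1}\Big).
\]
The bracket is $\tr_{\omega_t}\omega_0$, and $\lambda_1\lambda_2=\omega_t^2/\omega_0^2\ge c$ by
Lemma \ref{lem:basic}.
\end{proof}

Fix $T$ with $e^T\ge\max\{2,C_1\}$. We now construct the barrier.

\begin{lemma}\label{lem:barrier}
Let $t\ge T$, and let $h$ be a smooth real function with $\|h\|_{L^{\alpha/2}(\mu_t)}\le1$. Then
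there is $v\in C^\infty(X)$ with
\[
|v|\le C,\qquad \Delta_{\omega_t}v-\tfrac12|\tau_t|^2\ge c|h|-2,
\]
where $C$ and $c$ are independent of $t$ and $h$.
\end{lemma}

\begin{proof}
Set
\[
a=\frac{\int_X(\chi+e^{-t}\kappa)^2}{\int_X(1+h^2)\,\mu_t},
\qquad
F=a(1+h^2)\frac{\omega_t^2}{\kappa^2}.
\]
The numerator of $a$ lies between $\int_X\chi^2$ and $\int_X(\chi+\kappa)^2$. The denominator
lies between two positive constants, by Lemma \ref{lem:basic} and H\"older's inequality, since
$\alpha/2>2$. Thus $C^{-1}\le a\le C$ and $\|F\|_{L^{\alpha/4}(\kappa^2)}\le C$. Theorem
\ref{thm:MA}, with $p=\alpha/4$ and $\delta=e^{-t}$, provides $\psi$ with $|\psi|\le C$ such that
\[
\sigma:=\chi+e^{-t}\kappa+\ddbar\psi>0,\qquad \sigma^2=a(1+h^2)\,\omega_t^2 .
\]
The function $v=\frac12\psi-\varphi_t$ is uniformly bounded. By \eqref{eq:potential},
\[
\omega_t+\ddbar v
=\tfrac12\sigma+\big(\tfrac12-e^{-t}\big)\chi+e^{-t}\big(\omega_0-\tfrac12\kappa\big)
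\ge\tfrac12\sigma+\tfrac12e^{-t}\omega_0 .
\]
Take the trace with respect to $\omega_t$. The arithmetic-geometric mean inequality gives
$\frac12\tr_{\omega_t}\sigma\ge(\sigma^2/\omega_t^2)^{1/2}\ge\sqrt a\,|h|$. Lemma
\ref{lem:torsion} and the choice of $T$ give $e^{-t}\tr_{\omega_t}\omega_0\ge|\tau_t|^2$. Hence
$2+\Delta_{\omega_t}v\ge\sqrt a\,|h|+\frac12|\tau_t|^2$.
\end{proof}

\section{The Sobolev inequality on Hermitian surfaces}\label{sec:sobolev}

The following inequality holds for every Hermitian metric $\omega$ on a compact complex surface.

\begin{lemma}\label{lem:hardy}
If $v$ is smooth and $u$ is Lipschitz, both real-valued, then
\[
\int_X\Big(\Delta_\omega v-\tfrac12|\tau|^2\Big)u^2e^v\,\omega^2
\le\int_X|\nabla u|^2e^v\,\omega^2 .
\]
\end{lemma}

\begin{proof}
Put $\rho=u^2e^v$. Since $\partial\omega=\tau\wedge\omega$,
\begin{align*}
d\big(\rho\,\sqrt{-1}\,\bar\partial v\wedge\omega\big)
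&=\rho\,\ddbar v\wedge\omega+\sqrt{-1}\,(\partial\rho+\rho\tau)\wedge\bar\partial v\wedge\omega\\
&=\tfrac12\big(\rho\,\Delta_\omega v+\langle\partial\rho+\rho\tau,\partial v\rangle\big)\,\omega^2 .
\end{align*}
With $\xi=2\partial u+u\tau$ and $\eta=u\,\partial v$, we have
$\partial\rho+\rho\tau=ue^v(\xi+\eta)$. Stokes' theorem therefore gives
\[
\int_Xu^2e^v\Delta_\omega v\;\omega^2
=-\int_Xe^v\operatorname{Re}\langle\xi+\eta,\eta\rangle\,\omega^2 .
\]
The lemma follows from the pointwise bound
\[
-\operatorname{Re}\langle\xi+\eta,\eta\rangle\le|\xi||\eta|-|\eta|^2\le\tfrac14|\xi|^2
\le2|\partial u|^2+\tfrac12u^2|\tau|^2=|\nabla u|^2+\tfrac12u^2|\tau|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sobolev}
For all $t\ge0$ and all Lipschitz functions $u$ on $X$,
\[
\Big(\int_X|u|^{\frac{2\alpha}{\alpha-2}}\,\mu_t\Big)^{\frac{\alpha-2}{\alpha}}
\le C\int_X\big(|\nabla u|_{\omega_t}^2+u^2\big)\,\mu_t .
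\]
\end{proposition}

\begin{proof}
For $t\le T$ the metrics $\omega_t$ are uniformly equivalent to $\omega_0$. Since
$2\alpha/(\alpha-2)<4$, the claim is then the usual Sobolev inequality in real dimension four.

Let $t\ge T$, and let $h$ and $v$ be as in Lemma \ref{lem:barrier}. By Lemma \ref{lem:hardy},
\[
c\int_X|h|\,u^2e^v\,\mu_t\le\int_X\big(|\nabla u|_{\omega_t}^2+2u^2\big)e^v\,\mu_t .
\]
As $|v|\le C$, we may remove the weight $e^v$ from both sides at the cost of a uniform constant.
Smooth functions are dense in $L^{\alpha/2}(\mu_t)$, so the supremum of $\int_X|h|u^2\mu_t$ over
the admissible $h$ is the norm of $u^2$ in the dual space $L^{\alpha/(\alpha-2)}(\mu_t)$. This
norm is the left-hand side of the claimed inequality.
\end{proof}

\section{Proof of the diameter and volume estimates}\label{sec:volume}

It is well known that a Sobolev inequality bounds the volume of balls from below
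\cite{Aku94,Car96}. We recall the argument.

\begin{theorem}\label{thm:volume}
For all $t\ge0$, $x\in X$ and $0<r\le1$, we have
$\mu_t\big(B_{\omega_t}(x,r)\big)\ge cr^\alpha$ and $\operatorname{diam}(X,\omega_t)\le C$.
\end{theorem}

\begin{proof}
Fix $t$ and $x$, and set
\[
m(r)=\mu_t\big(B_{\omega_t}(x,r)\big),\qquad \nu=\inf_{0<r\le1}r^{-\alpha}m(r).
\]
Since $\omega_t$ is smooth and $\alpha>4$, we have $\nu>0$. Choose $r\in(0,1]$ with
$m(r)\le2\nu r^\alpha$, and let $u=\max\{r-d_t(x,\cdot),0\}$. Then $u\le1$ and $|\nabla u|\le1$,
the function $u$ vanishes outside $B_{\omega_t}(x,r)$, and $u\ge r/2$ on $B_{\omega_t}(x,r/2)$.
By H\"older's inequality and Proposition \ref{prop:sobolev},
\[
\nu\Big(\frac r2\Big)^{\alpha+2}\le\Big(\frac r2\Big)^2m(r/2)\le\int_Xu^2\,\mu_t
\le C\,m(r)^{1+\frac2\alpha}\le C(2\nu)^{1+\frac2\alpha}\,r^{\alpha+2}.
\]
The powers of $r$ cancel, leaving $\nu^{2/\alpha}\ge c$. This proves the volume estimate.

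A minimizing geodesic of length $L$ contains more than $L/2$ points at mutual distance at least
$2$. The open unit balls around these points are disjoint, so $cL/2\le\mu_t(X)\le C$.
\end{proof}

\section{The Gromov-Hausdorff limit}\label{sec:GH}

Let $d_{KE}$ be the length distance of $(X\setminus E,\omega_{KE})$, and let $Z$ be its
completion. As in \cite[Section 6]{Sun26b} and, in the K\"ahler case, \cite{SW14}, we compare
distances outside small neighborhoods of the orbifold points.

For small $\varepsilon>0$, define in the chart at $p_i$
\[
U_{i,\varepsilon}=f^{-1}\big(\{|w|<\varepsilon\}/\Gamma_i\big),\qquad
S_{i,\varepsilon}=\partial U_{i,\varepsilon},\qquad
K_\varepsilon=X\setminus\bigcup_{i=1}^NU_{i,\varepsilon}.
\]
The sets $\overline{U_{i,\varepsilon}}$ are pairwise disjoint, and $K_\varepsilon$ is a compact
subset of $X\setminus E$. In each chart $\omega_{KE}$ is uniformly equivalent to the Euclidean
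metric. This gives the following properties, where, as in the rest of this section, $C$ is
independent of $\varepsilon$.
\begin{enumerate}
\item[(i)] Any two points of $S_{i,\varepsilon}$ are joined within $S_{i,\varepsilon}$ by an arc
of $\omega_{KE}$-length at most $C\varepsilon$ (use a great circle).
\item[(ii)] Every point of $X\setminus E$ is within $d_{KE}$-distance $C\varepsilon$ of
$K_\varepsilon$ (use a radial segment).
\item[(iii)] $\mu_t(X\setminus K_\varepsilon)\le C\varepsilon^4$ for all $t\ge0$ (use
\eqref{eq:KEvolume}, Lemma \ref{lem:basic}, and the fact that $E$ has measure zero).
\end{enumerate}

\begin{lemma}\label{lem:distance}
For each small $\varepsilon>0$ and all sufficiently large $t$, we have
$|d_t-d_{KE}|\le C\varepsilon$ on $K_\varepsilon\times K_\varepsilon$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:limit}, for large $t$ the lengths $L_t$ and $L_{KE}$ of any curve in
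$K_\varepsilon$ differ by a factor of at most $1+\varepsilon$.

Let $\gamma$ be a piecewise smooth curve in $X$ joining $x,y\in K_\varepsilon$. We modify it for
$i=1,\dots,N$ in turn. If the current curve meets $\overline{U_{i,\varepsilon}}$, then its first
and last points in that set lie on $S_{i,\varepsilon}$, and we replace the whole portion between
them by an arc as in (i). The resulting curve $\gamma'$ joins $x$ to $y$ inside $K_\varepsilon$.
It consists of non-overlapping pieces of $\gamma$ and at most $N$ of the new arcs. Consequently
\[
L_{KE}(\gamma')\le(1+\varepsilon)L_t(\gamma)+C\varepsilon,
\]
and, if $\gamma$ avoids $E$, also
$L_t(\gamma')\le(1+\varepsilon)L_{KE}(\gamma)+C\varepsilon$. Taking infima over $\gamma$, we get
\[
d_{KE}(x,y)\le(1+\varepsilon)\,d_t(x,y)+C\varepsilon,\qquad
d_t(x,y)\le(1+\varepsilon)\,d_{KE}(x,y)+C\varepsilon .
\]
Since $d_t\le C$ by Theorem \ref{thm:volume}, the lemma follows.
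\end{proof}

\begin{theorem}\label{thm:GH}
The space $Z$ is compact, and $(X,d_t)\to Z$ in the Gromov-Hausdorff topology as $t\to\infty$.
\end{theorem}

\begin{proof}
By (ii), the compact set $K_\varepsilon$ is $C\varepsilon$-dense in $Z$. So $Z$ is totally
bounded and complete, hence compact.

Next let $x\in X\setminus K_\varepsilon$ and $r=\min\{1,d_t(x,K_\varepsilon)\}$. The open ball
$B_{\omega_t}(x,r)$ misses $K_\varepsilon$, so Theorem \ref{thm:volume} and (iii) give
$cr^\alpha\le C\varepsilon^4$. For small $\varepsilon$ this forces $r<1$. Thus $K_\varepsilon$ is
$C\varepsilon^{4/\alpha}$-dense in $(X,d_t)$ for every $t$.

Now apply the triangle inequality for $d_{GH}$ to the four spaces $(X,d_t)$,
$(K_\varepsilon,d_t)$, $(K_\varepsilon,d_{KE})$ and $Z$, where the middle two carry the
restricted distances. The two density statements and Lemma \ref{lem:distance} give
\[
\limsup_{t\to\infty}d_{GH}\big((X,d_t),Z\big)\le C\varepsilon^{4/\alpha}+C\varepsilon .
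\]
Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

Theorems \ref{thm:volume} and \ref{thm:GH} together prove Theorem \ref{thm:main}.

\begin{remark}
The modification in Lemma \ref{lem:distance}, applied to curves in $Y$ with $\varepsilon\to0$,
shows that passing through the points $p_i$ does not reduce the distance between regular points.
Hence $Z$ is the canonical model $Y$ with its orbifold K\"ahler-Einstein distance.
\end{remark}

\end{document}
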